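\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\tilde{\mathcal{K}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ld}{[\mathcal{L}_d]}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

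\title{The Minkowski Spectrum and Escape of Mass in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the set of values of the multiplicative covering radius $\mu$ of lattices in $\Fq((x^{-1}))^d$. For every $q$ and every $d\geq 3$, it consists of $0$ and of all the numbers $q^{-k}$ with $k\geq d$, and $\mu$ vanishes almost everywhere. Moreover, every non-zero value, including the maximum $q^{-d}$, is attained on infinitely many compact diagonal orbits. These orbits can be taken from any prescribed totally split function field of degree $d$, and can be chosen to exhibit full escape of mass.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Intro}
Let $d\geq 2$, and for $\mathbf{v}\in\mathbb{R}^d$ put $N(\mathbf{v})=\prod_{i=1}^d|v_i|$. The multiplicative covering radius of a unimodular lattice $\Lambda\subseteq\mathbb{R}^d$ is
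$$\mu(\Lambda)=\sup_{\mathbf{v}\in\mathbb{R}^d}\inf_{\mathbf{u}\in\Lambda}N(\mathbf{v}-\mathbf{u}).$$
This function is constant on the orbits of the diagonal group, and its set of values is called the Minkowski spectrum. Minkowski's conjecture, which is known for $d\leq 10$, predicts that the largest value is $2^{-d}$ and that only the orbit of $\mathbb{Z}^d$ attains it. Cassels \cite{C} constructed compact orbits along which $\mu$ tends to $2^{-d}$. At the other end of the spectrum, Shapira \cite{S11} showed that $\mu$ vanishes almost everywhere when $d\geq 3$.

Shapira \cite{S15} later proved that Cassels' orbits accumulate only on the orbit of $\mathbb{Z}^d$, so that their invariant probability measures tend to zero. This behaviour is called full escape of mass. The construction uses a sequence of number fields, and he asked whether escape of mass can occur for modules in one fixed field.

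In this paper, we study these questions over a field of Laurent series. We shall find the whole spectrum, and realize each of its non-zero points by compact orbits which come from a fixed field and exhibit full escape of mass.

\subsection{The Positive Characteristic Setting}
\label{subsec:Def}
Our notation mostly follows \cite{SA1}. Let $q$ be a power of a prime $p$, and put
$$\cR=\Fq[x],\qquad \cK=\Fq(x),\qquad \tK=\Fq((x^{-1})),\qquad \cO=\Fq[[x^{-1}]].$$
The field $\tK$ carries the ultrametric absolute value $|f|=q^{\deg f}$, and we write $\langle f\rangle=\min_{P\in\cR}|f-P|$. For $\mathbf{v}\in\tK^d$, let $\Vert\mathbf{v}\Vert=\max_i|v_i|$ and $N(\mathbf{v})=\prod_i|v_i|$.

Let $G=\GL_d(\tK)$, let $\Gamma=\GL_d(\cR)$, and let $A<G$ be the group of all diagonal matrices. A lattice is a module $\Lambda=g\cR^d$ with $g\in G$, and $\det\Lambda=|\det g|$. Square brackets denote classes modulo scalars. Thus $\Ld=[G]/[\Gamma]$ is the space of lattices up to homothety, and it carries a $[G]$-invariant probability measure. Define
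$$\ell(\Lambda)=\frac{1}{(\det\Lambda)^{1/d}}\min_{0\neq\mathbf{v}\in\Lambda}\Vert\mathbf{v}\Vert,\qquad \mu(\Lambda)=\frac{1}{\det\Lambda}\sup_{\mathbf{v}\in\tK^d}\inf_{\mathbf{u}\in\Lambda}N(\mathbf{v}-\mathbf{u}).$$
Both functions descend to $\Ld$. The function $\mu$ is $A$-invariant and takes values in $q^{\mathbb{Z}}\cup\{0\}$. The Minkowski spectrum is $\mathcal{S}_d=\mu(\Ld)$. By $A$-invariance, it does not change if we only allow unimodular lattices.

By Mahler's criterion, the sets $\Ld^{\geq\delta}=\{\ell\geq\delta\}$ with $\delta>0$ are compact, and every compact set lies in one of them. We denote the invariant probability measure on a compact orbit $[A]\fx$ by $\nu_{[A]\fx}$.

\begin{definition}
An extension $F/\cK$ of degree $d$ is \emph{totally split} if it has $d$ distinct $\cK$-embeddings $\sigma_1,\dots,\sigma_d$ into $\tK$. We write $\bsig=(\sigma_1,\dots,\sigma_d)^t$. A \emph{full module} in $F$ is the $\cR$-span $M$ of a $\cK$-basis of $F$. We put $\fx_M=[\bsig(M)]\in\Ld$.
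\end{definition}

Totally split fields exist in every degree (see \cite{SA1}). By Dirichlet's unit theorem, the stabilizer of $\fx_M$ is cocompact in $[A]$, so the orbit $[A]\fx_M$ is compact.

\subsection{Main Results}
\label{subsec:mainThms}
Soffer Aranov discovered that the uniqueness part of Minkowski's conjecture fails over $\tK$.

\begin{theorem}[\cite{SA1}]
\label{thm:SA1}
For each $d\geq 2$, the value $\mu=q^{-d}$ is attained on infinitely many compact $[A]$-orbits.
\end{theorem}

The orbits in \cite{SA1} come from the fields generated by the roots of certain polynomials $\prod_i(T-Q_i)-1$, in analogy with \cite{C,S15}, and they exhibit full escape of mass. In a subsequent paper, she showed that $q^{-d}$ is indeed the maximum of $\mu$.

\begin{theorem}[\cite{SA2}]
\label{thm:SA2}
Let $d\geq 2$, and let $\Lambda\subseteq\tK^d$ be a lattice. Then,
\begin{enumerate}
\item \label{it:WR} $\Lambda=\mathbf{a}u\cR^d$ for some $\mathbf{a}\in A$ and $u\in\GL_d(\cO)$, that is, the orbit of $\Lambda$ contains a well rounded lattice.
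\item \label{it:upper} $\mu(\Lambda)\leq q^{-d}=\mu(\cR^d)$.
\end{enumerate}
\end{theorem}

In the same paper, she deduced from work of Aggarwal that $\mathcal{S}_2=\{q^{-2}\}$, and conjectured that $\mathcal{S}_d=\{q^{-d}\}$ for every $d$. Al\`i, Murru and Pintore \cite{AMP} recently disproved this conjecture for $d\geq\max\{3,q\}$ and for $(d,q)=(3,4)$. They showed that $q^{-k}\in\mathcal{S}_d$ whenever $d\leq k\leq d+\lfloor (d-1)/q\rfloor$, and computed some further values, finitely many for each pair $(d,q)$. Our first result gives the spectrum in all dimensions $d\geq 3$.

\begin{theorem}
\label{thm:spectrum}
For every prime power $q$ and every $d\geq 3$,
$$\mathcal{S}_d=\{0\}\cup\{q^{-k}:k\in\mathbb{Z},\ k\geq d\}.$$
Furthermore, $\mu(\fx)=0$ for almost every $\fx\in\Ld$.
\end{theorem}

Our second result extends Theorem \ref{thm:SA1} from the top of the spectrum to all of its non-zero points, and allows the field to be chosen in advance.

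\begin{theorem}
\label{thm:compact}
Let $d$ and $k$ be integers with $k\geq d\geq 3$ or $k=d=2$, and let $F$ be a totally split field of degree $d$. Then there are full modules $M_n\subseteq F$, defined for all $n$ with $p^n\geq d$, such that the lattices $\fx_n=\fx_{M_n}$ have the following properties.
\begin{enumerate}
\item \label{it:value} The orbit $[A]\fx_n$ is compact, and $\mu(\fx_n)=q^{-k}$.
\item \label{it:escape} For every $\delta>0$, we have $\nu_{[A]\fx_n}\left(\Ld^{\geq\delta}\right)\ll_{d,q,k,\delta}p^{-n(d-1)}$.
\item \label{it:limit} All limit points of sequences $\mathbf{a}_n\fx_n$ with $\mathbf{a}_n\in[A]$ lie in a finite union of divergent orbits, which depends only on $d$, $q$ and $k$.
\end{enumerate}
In particular, infinitely many of the orbits $[A]\fx_n$ are distinct.
\end{theorem}

\begin{corollary}
\label{cor:field}
If $F$ is a totally split field of degree $d\geq 3$, then the values of $\mu(\fx_M)$, as $M$ ranges over the full modules in $F$, are exactly the numbers $q^{-k}$ with $k\geq d$.
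\end{corollary}

Part (\ref{it:escape}) of Theorem \ref{thm:compact} answers the positive characteristic version of Shapira's question in every dimension. For $d=2$, escape of mass within a fixed field is due to Kemarsky, Paulin and Shapira \cite{KPS}.

In order to prove these theorems, we shall treat the two ends of the spectrum separately. For the upper end, we give a large family of extremal lattices. Write $\Delta=\diag(1,x,\dots,x^{d-1})$.

\begin{theorem}
\label{thm:extremal}
If $m\geq d\geq 2$, then $\mu(g\Delta\cR^d)=q^{-d}$ for every $g\in\GL_d\left(\Fq((x^{-m}))\right)$.
\end{theorem}

The Frobenius map produces such lattices in every totally split field. For the lower end, we prove an approximation theorem which is uniform in the inhomogeneous term. Let $\alpha=[0;x,x,\dots]$ be the root of $\alpha^2+x\alpha=1$ with $|\alpha|=q^{-1}$.

\begin{theorem}
\label{thm:approx}
For almost every $\xi\in\tK$, there is $X_0$ with the following property. For every $X\geq X_0$ and every $\theta\in\tK$, there are $Q,Q'\in\cR$ with $Q\neq 0$ and $|Q|,|Q'|\leq X$, such that
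$$|Q|\cdot\max\{1,|Q'|\}\cdot\langle Q\xi+Q'\alpha-\theta\rangle\ll_q\frac{(\log\log\log X)^3}{\log\log X}.$$
\end{theorem}

Theorem \ref{thm:approx} yields a lattice with $\mu=0$. We then connect the two ends by a chain of sublattices, along which $\mu$ cannot skip a power of $q$.

\begin{remark}
Over $\mathbb{R}$, the vanishing of $\mu$ in \cite{S11} rests on Berend's rigidity theorem for toral automorphisms, whose direct analogue fails in positive characteristic (see \cite{Ein}). We use instead a version of Tao's entropy decrement argument \cite{Tao}. The idea that entropy in the base constrains an extension of a higher rank action is taken from the work of Einsiedler and Lindenstrauss on joinings \cite{EL}. No results from \cite{Ein,Tao,EL} are needed in the proofs.
\end{remark}

\subsection{Structure of this Article}
In \S\ref{sec:Mass}, we study lattices defined over $\Fq((x^{-m}))$. We show that their orbits escape as $m$ grows, prove Theorem \ref{thm:extremal}, and construct such lattices in a given field. In \S\ref{sec:Main}, we deduce Theorems \ref{thm:spectrum} and \ref{thm:compact} and Corollary \ref{cor:field} from Theorem \ref{thm:approx}. The latter is proved in \S\ref{sec:Approx}, which does not depend on the other sections.

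\section{Escape of Mass}
\label{sec:Mass}
Throughout this section, $d\geq 2$.

\subsection{Lattices over a Subfield}
For $m\geq 1$, put
$$\cR_m=\Fq[x^m],\qquad \tK_m=\Fq((x^{-m})),\qquad \cO_m=\cO\cap\tK_m,\qquad G_m=\GL_d(\tK_m).$$
The degree of a non-zero element of $\tK_m$ is a multiple of $m$. We shall use Mahler's reduction theory, written in the variable $x^m$.

\begin{theorem}[\cite{Mah}, see also \cite{SA2}]
\label{thm:reduction}
Every element of $G_m$ has the form $u\diag(x^{m\lambda_1},\dots,x^{m\lambda_d})\gamma$, where $u\in\GL_d(\cO_m)$, $\gamma\in\GL_d(\cR_m)$ and $\lambda_i\in\mathbb{Z}$.
\end{theorem}

The next lemma describes the times at which the orbit of such a lattice visits a compact set.

\begin{lemma}
\label{lem:visits}
Let $C\geq 0$ and $m>dC$. Suppose that $g\in G_m$ and $\mathbf{a}=\diag(a_1,\dots,a_d)\in A$ satisfy $\ell(\mathbf{a}g\cR^d)\geq q^{-C}$. Then there are integers $t$ and $r_1,\dots,r_d$, with $0\leq r_i\leq dC$, such that
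\begin{enumerate}
\item \label{it:cong} $\deg a_i\equiv t+r_i\pmod m$ for every $i$, and
\item \label{it:decomp} $\mathbf{a}g=x^t\mathbf{a}'u\gamma$, where $u\in\GL_d(\cO_m)$, $\gamma\in\GL_d(\cR_m)$, and $\mathbf{a}'\in A$ has entries $|a_i'|=q^{r_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q^t$ be the least norm of a non-zero vector in $\mathbf{a}g\cR_m^d$. Write $\deg a_i=t+r_i+mc_i$ with $0\leq r_i<m$. Then $\mathbf{a}=x^t\mathbf{a}'\mathbf{a}''$, where $\mathbf{a}''=\diag(x^{mc_1},\dots,x^{mc_d})$ and $|a_i'|=q^{r_i}$. By Theorem \ref{thm:reduction},
$$\mathbf{a}''g=u\diag(x^{m\lambda_1},\dots,x^{m\lambda_d})\gamma.$$
If some $\lambda_i$ were negative, then $\mathbf{a}''g\cR_m^d$ would contain a non-zero vector $\mathbf{w}$ of norm at most $q^{-m}$. We would then have $\Vert x^t\mathbf{a}'\mathbf{w}\Vert<q^t$, contrary to the choice of $t$. Hence all the $\lambda_i$ are non-negative.

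The lattice $\mathbf{a}g\cR^d$ contains a vector of norm $q^t$, and $\deg\det(\mathbf{a}g)=dt+\sum_ir_i+m\sum_i\lambda_i$. Thus, the assumption on $\ell$ gives
$$\sum_ir_i+m\sum_i\lambda_i\leq dC.$$
Therefore $r_i\leq dC$, and since $m>dC$, every $\lambda_i$ is zero.
\end{proof}

\subsection{Escape of Mass and Limit Points}
For an integer $J\geq 0$, let $\cT_J$ be the set of lattices $T$ with $x^J\cR^d\subseteq T\subseteq\cR^d$. This set is finite and $\Gamma$-invariant. For $T\in\cT_J$ and $h\in G$, we have $x^Jh\cR^d\subseteq hT$ and $\det(hT)\geq\det(h\cR^d)$, so that
\begin{equation}
\label{eqn:ellCompare}
\ell(hT)\leq q^J\ell(h\cR^d).
\end{equation}
Since the orbit of $[\cR^d]$ is divergent, so is the orbit of $[T]$.

\begin{proposition}
\label{prop:escape}
Fix $J\geq 0$. Let $m_n\rightarrow\infty$, let $g_n\in G_{m_n}$ and $T_n\in\cT_J$, and put $\fx_n=[g_nT_n]$.
\begin{enumerate}
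\item \label{it:mass} If the stabilizer of $\fx_n$ is cocompact in $[A]$, then for every integer $C\geq 0$,
$$\nu_{[A]\fx_n}\left(\Ld^{\geq q^{-C}}\right)\leq\left(\frac{2d(C+J)+1}{m_n}\right)^{d-1}.$$
\item \label{it:acc} Every limit point of a sequence $\mathbf{a}_n\fx_n$ with $\mathbf{a}_n\in[A]$ belongs to $\bigcup_{T\in\cT_J}[A][T]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(\ref{it:mass}) Write $m=m_n$ and $C'=C+J$. We may assume that $m>dC'$, as otherwise the bound is trivial. Consider the continuous surjective homomorphism
$$\chi:[A]\rightarrow(\mathbb{Z}/m\mathbb{Z})^{d-1},\qquad \chi(\mathbf{a})=(\deg a_i-\deg a_1)_{2\leq i\leq d}.$$
Let $S$ be the intersection of $\ker\chi$ with the stabilizer of $\fx_n$. It has finite index in the stabilizer, so $[A]/S$ is a compact group. The Haar probability measure of this group is mapped to $\nu_{[A]\fx_n}$ by $\mathbf{a}\mapsto\mathbf{a}\fx_n$, and to the uniform measure by $\chi$.

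If $\ell(\mathbf{a}\fx_n)\geq q^{-C}$, then $\ell(\mathbf{a}g_n\cR^d)\geq q^{-C'}$ by (\ref{eqn:ellCompare}). By Lemma \ref{lem:visits}(\ref{it:cong}), every coordinate of $\chi(\mathbf{a})$ is then represented by an integer in $[-dC',dC']$. This leaves at most $(2dC'+1)^{d-1}$ of the $m^{d-1}$ possible values.

(\ref{it:acc}) Pass to a subsequence along which $\mathbf{a}_n\fx_n\rightarrow\fx$. Then $\ell(\mathbf{a}_n\fx_n)$ is bounded away from zero. By (\ref{eqn:ellCompare}) and Lemma \ref{lem:visits}(\ref{it:decomp}), for large $n$,
$$\mathbf{a}_n\fx_n=[\mathbf{a}_n'u_n\gamma_nT_n],$$
where the $\mathbf{a}_n'$ lie in a compact subset of $A$, $u_n\in\GL_d(\cO_{m_n})$ and $\gamma_n\in\Gamma$. Let $c_n\in\GL_d(\Fq)$ be the constant term of $u_n$. The entries of $u_nc_n^{-1}-I$ have absolute value at most $q^{-m_n}$, so $u_nc_n^{-1}\rightarrow I$. Also, $c_n\gamma_nT_n\in\cT_J$. Along a further subsequence, $c_n\gamma_nT_n$ is a fixed lattice $T$ and $\mathbf{a}_n'\rightarrow\mathbf{a}'\in A$. Hence $\fx=[\mathbf{a}'T]$.
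\end{proof}

\subsection{Construction of the Lattices}
\label{subsec:Const}
We first prove Theorem \ref{thm:extremal}. We use the shift $(x^{-1},\dots,x^{-1})^t$, as in \cite{SA1}. We bound $N$ from below by a non-zero determinant, which plays the role of the Wronskian in the Mason--Stothers theorem.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $\Lambda=g\Delta\cR^d$ and $\mathbf{v}=g\Delta(x^{-1},\dots,x^{-1})^t$. Every vector in $\mathbf{v}+\Lambda$ has the form $x^{-1}g\mathbf{z}$, where
$$z_j=x^{j-1}(1+xP_j),\qquad P_j\in\cR,\qquad 1\leq j\leq d.$$
Sort the monomials by their degree modulo $m$, and write $\mathbf{z}=\sum_{i=1}^mx^{i-1}\mathbf{z}^{(i)}$ with $\mathbf{z}^{(i)}\in\cR_m^d$. Since $m\geq d$, we can form the matrix $Z$ with columns $\mathbf{z}^{(1)},\dots,\mathbf{z}^{(d)}$. The constant term of $Z_{ji}$ is the coefficient of $x^{i-1}$ in $z_j$, which is $0$ for $i<j$ and $1$ for $i=j$. Hence the polynomial $\det Z$ has constant term $1$, and $|\det Z|\geq 1$.

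The $l$-th coordinate of $g\mathbf{z}$ is
$$(g\mathbf{z})_l=\sum_{i=1}^mx^{i-1}\big(g\mathbf{z}^{(i)}\big)_l.$$
As $g\mathbf{z}^{(i)}\in\tK_m^d$, the non-zero summands have distinct degrees modulo $m$. Thus $|(g\mathbf{z})_l|$ is the largest of their absolute values. The first $d$ summands form the $l$-th row of $gZ\Delta$. By the ultrametric inequality,
$$N(g\mathbf{z})\geq\prod_{l=1}^d\max_{1\leq i\leq d}|(gZ\Delta)_{li}|\geq|\det(gZ\Delta)|\geq\det\Lambda.$$
Therefore $N\geq q^{-d}\det\Lambda$ on $\mathbf{v}+\Lambda$, and so $\mu(\Lambda)\geq q^{-d}$. The opposite inequality is Theorem \ref{thm:SA2}(\ref{it:upper}).
\end{proof}

Now let $F$ be a totally split field of degree $d$, with a $\cK$-basis $\beta_1,\dots,\beta_d$. The matrix $(\sigma_i(\beta_j))_{i,j}$ is invertible, since distinct embeddings are linearly independent. Define
$$g_n=\left(\sigma_i(\beta_j)^{p^n}\right)_{i,j},\qquad M_n^0=\sum_{j=1}^d\cR\,x^{j-1}\beta_j^{p^n}.$$

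\begin{lemma}
\label{lem:Frobenius}
We have $g_n\in G_{p^n}$, and $M_n^0$ is a full module with $\bsig(M_n^0)=g_n\Delta\cR^d$. If $p^n\geq d$, then $\mu(\fx_{M_n^0})=q^{-d}$.
\end{lemma}
\begin{proof}
The map $f\mapsto f^{p^n}$ is a field homomorphism from $\tK$ to $\tK_{p^n}$. Hence $g_n$ has entries in $\tK_{p^n}$, and $\det g_n=\det(\sigma_i(\beta_j))^{p^n}\neq 0$. The columns of $g_n\Delta$ are the vectors $\bsig(x^{j-1}\beta_j^{p^n})$, so these $d$ elements of $F$ are linearly independent over $\cK$. The last claim is Theorem \ref{thm:extremal}.
\end{proof}

\begin{remark}
If we omit the factors $x^{j-1}$, then Proposition \ref{prop:escape} applies with $J=0$. Thus the compact orbits of the modules $\sum_j\cR\beta_j^{p^n}$ accumulate only on $[A][\cR^d]$. Sequences with this property were constructed in \cite{SA1} by varying the field. Here, any fixed totally split field will do.
\end{remark}

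\section{Proof of Theorems \ref{thm:spectrum} and \ref{thm:compact}}
\label{sec:Main}
In this section, we assume Theorem \ref{thm:approx}. It is used only through the following lemma.

\begin{lemma}
\label{lem:zero}
For every $d\geq 3$, there is a lattice $\Lambda\subseteq\tK^d$ with $\mu(\Lambda)=0$.
\end{lemma}
\begin{proof}
Take $\xi$ as in Theorem \ref{thm:approx}, and let
$$\Lambda=\left\{(Q\xi+Q'\alpha+P,\,Q,\,Q',\,P_4,\dots,P_d)^t:P,Q,Q',P_4,\dots,P_d\in\cR\right\}.$$
Let $\mathbf{v}\in\tK^d$. After subtracting a vector of $\Lambda$, we may assume that $|v_i|<1$ for all $i\geq 2$. Given $Q\neq 0$ and $Q'$, take $P_4=\dots=P_d=0$, and choose $P$ to minimize the first coordinate of the difference. This gives $\mathbf{u}\in\Lambda$ with
$$N(\mathbf{v}-\mathbf{u})\leq\langle Q\xi+Q'\alpha-v_1\rangle\cdot|Q|\cdot\max\{1,|Q'|\}.$$
By Theorem \ref{thm:approx} with $\theta=v_1$, the right hand side can be made arbitrarily small.
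\end{proof}

We also need two elementary properties of $\mu$. The first is upper semicontinuity, which is well known (see \cite{S11,SA1}).

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item \label{it:open} For every $c>0$, the set $\{g\in G:\mu(g\cR^d)<c\}$ is open.
\item \label{it:index} If $\Lambda'\subseteq\Lambda$ are lattices, then $\mu(\Lambda')\geq\mu(\Lambda)/[\Lambda:\Lambda']$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:open}) Suppose that $\mu(g_0\cR^d)<c'<c$, and let $B=(x^{-1}\cO)^d$, so that $B+\cR^d=\tK^d$. Consider the set of pairs $(g,\mathbf{v})\in G\times B$ such that $N(g(\mathbf{v}-\mathbf{u}))<c'|\det g|$ for some $\mathbf{u}\in\cR^d$. It is open and contains $\{g_0\}\times B$. As $B$ is compact, it contains $V\times B$ for a neighbourhood $V$ of $g_0$. Then $\mu(g\cR^d)\leq c'$ for all $g\in V$.

(\ref{it:index}) Passing from $\Lambda$ to $\Lambda'$ does not decrease $\inf_{\mathbf{u}}N(\mathbf{v}-\mathbf{u})$, and multiplies the determinant by the index.
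\end{proof}

The next proposition is an intermediate value theorem for $\mu$. The uniformity of $J$ will allow us to retain the escape of mass.

\begin{proposition}
\label{prop:descent}
Let $k\geq d\geq 3$. There is $J=J(d,q,k)$ such that every lattice $\Lambda$ with $\mu(\Lambda)\geq q^{-k}$ has a sublattice $\Lambda'$ with
$$x^J\Lambda\subseteq\Lambda'\subseteq\Lambda\qquad\text{and}\qquad\mu(\Lambda')=q^{-k}.$$
\end{proposition}
\begin{proof}
Let
$$U=\{g\in G:\mu(g\cR^d)\leq q^{-k}\}=\{g\in G:\mu(g\cR^d)<q^{1-k}\}.$$
This set is open by Lemma \ref{lem:basic}(\ref{it:open}) and non-empty by Lemma \ref{lem:zero}. Since $AU=U$, it contains matrices of every non-zero determinant. Hence, for every $g\in G$, the open set $g^{-1}U$ meets $\SL_d(\tK)$.

The ring $\Fq[x,x^{-1}]$ is dense in $\tK$, and $\SL_d(\tK)$ is generated by elementary matrices. Thus $\Sigma=\SL_d(\Fq[x,x^{-1}])$ is dense in $\SL_d(\tK)$, and the open sets $Uh^{-1}$ with $h\in\Sigma$ cover $G$. Finitely many of them, say those given by $h_1,\dots,h_s$, cover the compact group $\GL_d(\cO)$. Choose $i\geq 0$ such that all the matrices $x^ih_j^{\pm1}$ have entries in $\cR$, and put $J=2i$. Then $x^J\cR^d\subseteq x^ih_j\cR^d\subseteq\cR^d$ for every $j$.

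By Theorem \ref{thm:SA2}(\ref{it:WR}), $\Lambda=\mathbf{a}u\cR^d$ with $\mathbf{a}\in A$ and $u\in\GL_d(\cO)$. Pick $j$ with $uh_j\in U$. The lattice $\Lambda''=x^i\mathbf{a}uh_j\cR^d$ satisfies $x^J\Lambda\subseteq\Lambda''\subseteq\Lambda$ and $\mu(\Lambda'')\leq q^{-k}$. The finite $\cR$-module $\Lambda/\Lambda''$ is killed by $x^J$, so each of its composition factors is $\cR/x\cR$. We therefore have a chain of lattices
$$\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\dots\supseteq\Lambda_b=\Lambda'',\qquad[\Lambda_{l-1}:\Lambda_l]=q.$$
Let $l$ be the least index with $\mu(\Lambda_l)\leq q^{-k}$. If $l=0$, then $\mu(\Lambda_l)=q^{-k}$ by hypothesis. Otherwise $\mu(\Lambda_{l-1})\geq q^{1-k}$, and Lemma \ref{lem:basic}(\ref{it:index}) gives $\mu(\Lambda_l)\geq q^{-k}$. In both cases, we may take $\Lambda'=\Lambda_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
By Theorem \ref{thm:SA2}(\ref{it:upper}), $\mathcal{S}_d\subseteq\{0\}\cup\{q^{-k}:k\geq d\}$. The value $0$ occurs by Lemma \ref{lem:zero}. Each value $q^{-k}$ with $k\geq d$ occurs by Proposition \ref{prop:descent}, applied to $\Lambda=\cR^d$.

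The action of $[A]$ on $\Ld$ is ergodic. Indeed, by Mautner's lemma, an $[A]$-invariant function in $L^2(\Ld)$ is invariant under the elementary unipotent matrices, and these generate $[G]$ together with $[A]$. For every $k$, the set $\{\fx\in\Ld:\mu(\fx)<q^{-k}\}$ is open, non-empty and $[A]$-invariant, so it has full measure. Intersecting over $k$ shows that $\mu=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $M_n^0$ and $g_n$ be as in Lemma \ref{lem:Frobenius}, with $p^n\geq d$. If $k=d$, put $J=0$ and $M_n=M_n^0$. If $k>d$, apply Proposition \ref{prop:descent} to $\bsig(M_n^0)$. We obtain a full module $M_n$ with $x^JM_n^0\subseteq M_n\subseteq M_n^0$ and $\mu(\fx_{M_n})=q^{-k}$, where $J=J(d,q,k)$. This proves (\ref{it:value}).

In both cases, $\bsig(M_n)=g_nT_n$ with $x^J\Delta\cR^d\subseteq T_n\subseteq\Delta\cR^d$, so that $T_n\in\cT_{J+d-1}$. Parts (\ref{it:escape}) and (\ref{it:limit}) now follow from Proposition \ref{prop:escape} with $m_n=p^n$. Finally, by (\ref{it:escape}), no compact orbit occurs infinitely often in the sequence.
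\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
In view of Theorems \ref{thm:spectrum} and \ref{thm:compact}, it remains to show that $\mu(\fx_M)>0$ for every full module $M$. Fix $n$ with $p^n\geq d$, and choose $0\neq f\in\cR$ with $fM\subseteq M_n^0$. By Lemma \ref{lem:Frobenius} and Lemma \ref{lem:basic}(\ref{it:index}),
$$\mu(\fx_M)=\mu(\fx_{fM})\geq\frac{q^{-d}}{[M_n^0:fM]}>0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}
\label{sec:Approx}
We first restate the problem in terms of the Ostrowski expansion associated with $\alpha$. Since $|\alpha|=q^{-1}$, every $f\in\tK$ has a unique expansion
$$f=P+\sum_{i\geq 0}f_i\alpha^{i+1},\qquad P\in\cR,\quad f_i\in\Fq.$$
We call the $f_i$ the digits of $f$. They are $\Fq$-linear in $f$, and if the first $n$ of them vanish, then $\langle f\rangle\leq q^{-n-1}$. Under the Haar probability measure on $x^{-1}\cO$, the digits are independent and uniformly distributed. We write $f_{[a,b)}=(f_i)_{a\leq i<b}$ and $f_{<b}=f_{[0,b)}$.

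The identity $x\alpha^{i+1}=\alpha^i-\alpha^{i+2}$ has two consequences. First, $(xf)_i=f_{i+1}-f_{i-1}$, where $f_{-1}=0$. Hence, if $Q\in\cR$ is monic of degree $s$, then
\begin{equation}
\label{eqn:triangular}
(Qf)_i=f_{i+s}+\left(\text{a linear form in }f_0,\dots,f_{i+s-1}\right),
\end{equation}
where the linear form depends only on $Q$ and $i$. Second, the polynomials defined by $B_0=1$, $B_1=-x$ and $B_{i+1}=B_{i-1}-xB_i$ satisfy
\begin{equation}
\label{eqn:Bi}
\deg B_i=i,\qquad B_i\alpha\equiv\alpha^{i+1}\pmod{\cR}.
\end{equation}

\begin{definition}
Let $k,L\geq 1$ be integers. A pair $(\xi,\theta)\in\tK^2$ has a \emph{$(k,L)$-match} if there are a monic $Q\in\cR$ of degree $s\geq 0$ and an integer $n$ with $s+k\leq n\leq L$, such that
$$(Q\xi)_i=\theta_i\qquad\text{for all }n-s-k\leq i<n.$$
\end{definition}

\begin{lemma}
\label{lem:match}
If $(\xi,\theta)$ has a $(k,L)$-match, then there are $Q,Q'\in\cR$ with $Q\neq 0$ and $|Q|,|Q'|\leq q^L$, such that
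$$|Q|\cdot\max\{1,|Q'|\}\cdot\langle Q\xi+Q'\alpha-\theta\rangle<q^{-k}.$$
\end{lemma}
\begin{proof}
Let $Q$, $s$ and $n$ be given by the match. Put $t=n-s-k$ and $Q'=\sum_{0\leq i<t}(\theta-Q\xi)_iB_i$. By (\ref{eqn:Bi}), $\max\{1,|Q'|\}\leq q^t$, and the first $n$ digits of $Q\xi+Q'\alpha-\theta$ vanish. Thus the product is at most $q^{s+t-n-1}=q^{-k-1}$.
\end{proof}

The main step is the following estimate.

\begin{proposition}
\label{prop:entropy}
Let $k,e\geq 1$ be integers, and put
$$r=k+e,\qquad D=8rq^{r+1},\qquad L=2^Dr.$$
Let $E$ be the set of $\xi\in x^{-1}\cO$ for which there is some $\theta\in\tK$ such that $(\xi,\theta)$ has no $(k,L)$-match. Then $E$ has measure less than $2q^{-e}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We may assume that $\xi\in x^{-1}\cO$. For each $k\geq 1$, apply Proposition \ref{prop:entropy} with $e=1+\lceil 2\log_qk\rceil$, and denote the resulting length and set by $L_k$ and $E_k$. The sequence $L_k$ is increasing, and
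$$q^k\leq\log L_k\ll_qk^3q^k.$$
The measure of $E_k$ is at most $2k^{-2}$. By the Borel--Cantelli lemma, almost every $\xi$ lies in only finitely many of the sets $E_k$.

Fix such a $\xi$. For large $X$, choose $k$ with $q^{L_k}\leq X<q^{L_{k+1}}$. Then $\xi\notin E_k$, so for every $\theta$, Lemma \ref{lem:match} gives $|Q|,|Q'|\leq X$ for which the product is less than $q^{-k}$. Moreover, $q^k\ll_q\log\log X\ll_qk^3q^k$. Hence $k\ll_q\log\log\log X$, and
$$q^{-k}\ll_q\frac{k^3}{\log\log X}\ll_q\frac{(\log\log\log X)^3}{\log\log X}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}
We shall show that, in order to avoid all matches, a block of digits of $\theta$ must carry a definite amount of information about the later digits of $\xi$. This happens at every dyadic scale, whereas the block can hold only a bounded amount of information per digit.

By (\ref{eqn:triangular}), the existence of a $(k,L)$-match depends only on $\xi_{<2L}$ and $\theta_{<L}$. We therefore regard $E$ as a subset of $\Fq^{2L}$. Suppose, for a contradiction, that
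\begin{equation}
\label{eqn:Elarge}
\#E\geq 2q^{2L-e}.
\end{equation}
For each $\xi\in E$, fix $\theta=\theta(\xi)\in\Fq^L$ such that $(\xi,\theta)$ has no $(k,L)$-match. From now on, $\xi$ is a uniformly distributed random element of $E$, so that $\theta$ is a random variable as well. We denote Shannon entropy in base $q$ by $H$.

By (\ref{eqn:Elarge}), $H(\xi)\geq 2L-e$. Each digit has entropy at most $1$, so the chain rule gives
\begin{equation}
\label{eqn:fresh}
H\left(\xi_{[n,n+h)}\mid\xi_{<n}\right)\geq h-e\qquad\text{whenever }n,h\geq 0\text{ and }n+h\leq 2L.
\end{equation}
Put $\eta=r-\log_q(q^r-1)$. Since $-\ln(1-y)>y$ for $0<y<1$, and $q^r-1\geq q^{r-1}$, we have
\begin{equation}
\label{eqn:eta}
q^{-r-1}<\eta\leq 1.
\end{equation}

\begin{lemma}
\label{lem:gain}
Let $h=wr$, where $w\geq 1$ is an integer, and let $h\leq n\leq L-h$. Then,
$$H\left(\theta_{[n-h,n)}\mid\xi_{<n}\right)-H\left(\theta_{[n-h,n)}\mid\xi_{<n+h}\right)\geq\frac{(w-1)\eta}{2}-e.$$
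\end{lemma}
\begin{proof}
For $1\leq j\leq w$, put
$$Y_j=\xi_{[n+(j-1)r,\,n+jr)},\qquad Z_j=\left(\xi_{<n+(j-1)r},\ \theta_{[n-h,n)}\right).$$
We claim that
\begin{equation}
\label{eqn:block}
H(Y_j\mid Z_j)\leq r-\frac{\eta}{2}\qquad\text{for }1\leq j\leq w-1.
\end{equation}
Fix such a $j$, and let $s=jr$. Since $s+k\leq h$, the window $[n-s-k,n)$ is contained in $[n-h,n)$. We split it into the sets of integers
$$I_1=[n-s-k,n-r),\qquad I_2=[n-r,n),$$
which have $s-e\geq 1$ and $r$ elements respectively. By (\ref{eqn:triangular}), the digits $(x^l\xi)_i$ with $i\in I_1$ and $0\leq l\leq s$ are determined by $\xi_{<n+s-r}$, and hence by $Z_j$. Consider the $(s-e)\times s$ matrix
$$W=\left((x^l\xi)_i\right)_{i\in I_1,\ 0\leq l<s}.$$

We first show that $W$ has rank $s-e$ with probability at least $\frac12$. Let $0\neq\lambda\in\Fq^{I_1}$, and let $i_0$ be the largest index with $\lambda_{i_0}\neq 0$. By (\ref{eqn:triangular}), the $l$-th entry of $\lambda W$ is a linear form in the digits of $\xi$ whose last non-zero coefficient is at $\xi_{i_0+l}$. These $s$ forms are thus linearly independent, and $\lambda W=0$ holds at exactly $q^{2L-s}$ points of $\Fq^{2L}$. There are fewer than $q^{s-e}$ choices for $\lambda$, so the rows of $W$ are dependent at fewer than $q^{2L-e}$ points. By (\ref{eqn:Elarge}), this is less than half the size of $E$.

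Now fix a value of $Z_j$ for which $W$ has rank $s-e$. The linear system
$$(x^s\xi)_i+\sum_{l=0}^{s-1}c_l(x^l\xi)_i=\theta_i,\qquad i\in I_1,$$
is determined by $Z_j$ and has a solution. Choose one, and let $Q=x^s+\sum_lc_lx^l$. By (\ref{eqn:triangular}), with $\xi_{<n+s-r}$ fixed, the map
$$Y_j=\xi_{[n+s-r,n+s)}\longmapsto\left((Q\xi)_i\right)_{i\in I_2}$$
is affine and unitriangular, so it is a bijection of $\Fq^r$. The vector $(\theta_i)_{i\in I_2}$ is also fixed by $Z_j$. Hence there is a value of $Y_j$ for which $(Q\xi)_i=\theta_i$ on all of $I_1\cup I_2$. That value would give a $(k,L)$-match, so it does not occur.

Thus, given this value of $Z_j$, the variable $Y_j$ takes at most $q^r-1$ values, and its entropy is at most $r-\eta$. Given any other value of $Z_j$, its entropy is at most $r$. Averaging proves (\ref{eqn:block}).

By the chain rule, (\ref{eqn:block}), and the trivial bound $H(Y_w\mid Z_w)\leq r$,
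$$H\left(\xi_{[n,n+h)}\mid\xi_{<n},\theta_{[n-h,n)}\right)=\sum_{j=1}^wH(Y_j\mid Z_j)\leq h-\frac{(w-1)\eta}{2}.$$
Comparing this with (\ref{eqn:fresh}), we see that the mutual information of $\xi_{[n,n+h)}$ and $\theta_{[n-h,n)}$, conditional on $\xi_{<n}$, is at least $(w-1)\eta/2-e$. By symmetry, this mutual information equals the left hand side in the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
For $0\leq j\leq D$, let $h_j=2^jr$, and define
$$\Phi_j=\frac1L\sum_{i=1}^{L/h_j}H\left(\theta_{[(i-1)h_j,\,ih_j)}\mid\xi_{<ih_j}\right).$$
Then $0\leq\Phi_j\leq 1$. Let $j<D$, write $h=h_j$, and let $n$ be an odd multiple of $h$ with $0<n<L$. By subadditivity of entropy and Lemma \ref{lem:gain} with $w=2^j$,
\begin{align*}
H\left(\theta_{[n-h,n+h)}\mid\xi_{<n+h}\right)&\leq H\left(\theta_{[n-h,n)}\mid\xi_{<n+h}\right)+H\left(\theta_{[n,n+h)}\mid\xi_{<n+h}\right)\\
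&\leq H\left(\theta_{[n-h,n)}\mid\xi_{<n}\right)+H\left(\theta_{[n,n+h)}\mid\xi_{<n+h}\right)-\frac{(2^j-1)\eta}{2}+e.
\end{align*}
Sum over the $L/(2h)$ values of $n$, and divide by $L$. Since $\eta/2+e\leq r$, we obtain
$$\Phi_{j+1}\leq\Phi_j-\frac{\eta}{4r}+\frac{\eta/2+e}{2^{j+1}r}\leq\Phi_j-\frac{\eta}{4r}+\frac{1}{2^{j+1}}.$$
Summing over $0\leq j<D$ and using (\ref{eqn:eta}), we conclude that
$$0\leq\Phi_D\leq\Phi_0+1-\frac{D\eta}{4r}\leq 2-2q^{r+1}\eta<0.$$
This contradiction shows that (\ref{eqn:Elarge}) is false.
\end{proof}

\begin{thebibliography}{AMP}

\bibitem[AMP]{AMP}
R.~Al\`i, N.~Murru, and F.~Pintore, \emph{On the non-triviality of the Minkowski spectrum over function fields}, arXiv:2612.12797.

\bibitem[Cas]{C}
J.~W.~S. Cassels, \emph{The product of $n$ inhomogeneous linear forms in $n$ variables}, J. London Math. Soc. \textbf{27} (1952).

\bibitem[Ein]{Ein}
M.~Einsiedler, \emph{Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups}, Bull. London Math. Soc. \textbf{36} (2004).

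\bibitem[EL]{EL}
M.~Einsiedler and E.~Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019).

\bibitem[KPS]{KPS}
A.~Kemarsky, F.~Paulin, and U.~Shapira, \emph{Escape of mass in homogeneous dynamics in positive characteristic}, arXiv:1511.08318.

\bibitem[Mah]{Mah}
K.~Mahler, \emph{An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. \textbf{42} (1941).

\bibitem[Sh1]{S11}
U.~Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. \textbf{173} (2011).

\bibitem[Sh2]{S15}
U.~Shapira, \emph{Full escape of mass for the diagonal group}, arXiv:1511.07251.

\bibitem[SA1]{SA1}
N.~Soffer Aranov, \emph{Counterexamples to Minkowski's conjecture and escape of mass in positive characteristic}, arXiv preprint, March 2023.

\bibitem[SA2]{SA2}
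N.~Soffer Aranov, \emph{On covering radii in function fields}, arXiv:2308.03071.

\bibitem[Tao]{Tao}
T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016).

\end{thebibliography}
\end{document}
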